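\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=15.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mP}{\mathcal P}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Grp}{\mathrm{Grp}}
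\newcommand{\CatSp}{\mathrm{CatSp}}
\newcommand{\Cmon}{\mathrm{Cmon}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Chain complexes for the homology of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heine's categorical Dold--Kan correspondence compares connective $H\bN$-module categorical spectra with strict symmetric monoidal $(\infty,\infty)$-categories and with stratified simplicial commutative monoids. We extend it by a side that consists of chain complexes. We prove that chain complexes of abelian groups, equipped with submonoids of positive and of thin chains, form a model category for all $H\bN$-module categorical spectra. We assume neither connectivity nor the existence of duals or adjoints. The theorem holds over a rig if and only if its addition is cancellative. In the connective case over $\bN$, the tensor product of complexes models the Gray tensor product.

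We also compute the categorical homology of every Steiner $\infty$-category, in particular of all globes, oriented simplices and oriented cubes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{Motivation}

The Dold--Kan theorem is useful because one of its sides is elementary: it replaces a homotopy type with a strictly commutative group law by a sequence of abelian groups and linear maps. Heine \cite{Hei1} found the analogue of the other side for $(\infty,\infty)$-categories. He showed that connective modules over the categorical Eilenberg--MacLane spectrum $H\bN$, strict symmetric monoidal $\infty$-categories and stratified simplicial commutative monoids have the same homotopy theory. This is the theory in which the homology of higher categories takes its values.

No chain complexes occur in this list. The categorical chain complexes studied since then \cite{HN,Hei3} have symmetric monoidal $(\infty,1)$-categories as their terms. They require duals and adjoints, which are already missing from the homology of a globe. This leaves the following question:
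\begin{center}
\emph{Can the homological algebra of higher categories be done with chain complexes of abelian groups?}
\end{center}
We prove that it can.

\subsubsection*{Stratified chain complexes}

A chain complex does not record the direction of a morphism, or whether the morphism is invertible. We record both by submonoids
\[
K^t_n\subset K^*_n\subset K_n
\]
of thin and of positive chains. Following Steiner \cite{St1}, the positive chains assemble into a strict $\omega$-category $\mu K$. Its objects are the positive $0$-chains, its morphisms $x\to y$ are the positive $1$-chains with boundary $y-x$, and so on. Inverting the thin cells in the homotopy coherent sense gives a strict symmetric monoidal $\infty$-category $\Gamma K$. We call a map a weak equivalence if $\Gamma$ inverts it.

The functor $\Gamma$ sees much more than homology groups. Consider the complex with basis $x,y$ in degree $0$ and two thin basis elements in degree $1$, with boundaries $x-y$ and $2x-y$. It is acyclic. Its image under $\Gamma$ has exactly two objects up to equivalence, $0$ and $x\simeq 2x$.

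\subsubsection*{Excision and cells}

The main difficulty is that $\mu$ is a right adjoint, while we need $\Gamma$ to preserve homotopy colimits. We prove two results of this kind. The first is an excision theorem for pushouts along extensions with positive connecting map. The second says that a loop-free basis of $K$ is a cell structure on $\Gamma K$. Both are proved one degree at a time, and in each degree they reduce to a statement about Grothendieck constructions of ordinary categories.

\section{Main results}

\subsubsection*{The Dold--Kan correspondence}

A rig $R$ is \emph{cancellative} if its additive monoid is. We write $\Ch(R)$ for the ordinary category of stratified chain complexes over $R$, and $\Ch_{\geq0}(R)$ for the connective ones (Definition \ref{def:complex}).

\begin{theorem}[Theorems \ref{thm:connective}, \ref{thm:model} and \ref{thm:unbounded}]\label{main}
Let $R$ be a cancellative rig. The categories $\Ch_{\geq0}(R)$ and $\Ch(R)$ carry left proper combinatorial model structures, and $\Gamma$ induces equivalences
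\[
\Ch_{\geq0}(R)[W^{-1}]\simeq{}_{HR}\Mod(\CatSp_{\geq0}),\qquad
\Ch(R)[W^{-1}]\simeq{}_{HR}\Mod(\CatSp).
\]
\end{theorem}

The theorem fails for every rig that is not cancellative, and it fails if thin chains are omitted (Proposition \ref{prop:sharp}). Together with \cite[Theorem 2.0.1]{Hei1}, which identifies the first three items below, it gives:

\begin{corollary}
The following have equivalent homotopy theories:
\begin{enumerate}
\item connective $H\bN$-module categorical spectra;
\item strict symmetric monoidal $\infty$-categories;
\item stratified simplicial commutative monoids;
\item connective stratified chain complexes of abelian groups.
\end{enumerate}
\end{corollary}

\subsubsection*{Multiplicativity}

Let $\mL\subset\Ch_{\geq0}(\bN)$ consist of the complexes with a strongly loop-free basis whose thin chains are spanned by basis elements.

\begin{theorem}[Theorem \ref{thm:monoidal}]
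The functor $\Gamma$ induces a monoidal equivalence
\[
(\mL[W^{-1}],\ot)\simeq\Cmon(\infty\Cat),
\]
where the right-hand side carries the tensor product induced by the Gray tensor product.
\end{theorem}

In particular, every strict symmetric monoidal $\infty$-category is presented by a complex of free abelian groups with a loop-free basis. We do not treat monoidal structures in the unbounded case or over other rigs.

\subsubsection*{Categorical homology of Steiner $\infty$-categories}

\begin{theorem}[Corollary \ref{cor:steiner}]
Let $K$ be a Steiner complex, $\nu K$ the associated $\infty$-category and $R$ a cancellative rig. The non-reduced categorical $R$-homology of $\nu K$ is $\Gamma(R\ot K)$. For $R=\bN$ it is the strict $\omega$-category $\mu K$.
\end{theorem}

So the homology of an oriented simplex or cube can be read off from its cellular chains, with no fibrant replacement. For globes of dimension at least two the answer differs from the one stated in \cite[\S4.9]{Hei1}; see Remark \ref{rem:globes}.

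\subsubsection*{Relation to other work}

The closest earlier result is Heine's correspondence \cite{Hei1}. It includes the comparison of $H\bN$-modules with strict commutative monoids, also in the non-connective case. What we add is the description by chain complexes. Haugseng--Nikolaus \cite{HN} and Heine \cite{Hei3}, following an outline of Lurie, describe categorical spectra with duals and adjoints by complexes of symmetric monoidal $(\infty,1)$-categories. Their results need no $H\bN$-action, and neither they nor ours imply the other. Dyckerhoff \cite{Dyc} treats complexes of stable $(\infty,1)$-categories.

Positive chains, tables, atoms and loop-freeness are due to Steiner \cite{St1}. Modelling weak structures by strict ones with suitable weak equivalences goes back to Thomason \cite{Tho}, and marking cells for inversion to Barwick--Kan \cite{BK} in dimension one. Gagna \cite{Gag} proved that augmented directed complexes model homotopy types. Thomason model structures on strict $n$-categories, conjectured by Ara and Maltsiniotis, are constructed in \cite{OAI}; they also model homotopy types.

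Theorem \ref{thm:cell} is a commutative counterpart of the pasting theorems of Maehara \cite{Mae}, Campion \cite{Cam1} and Chanavat \cite{Cha}. Its part of weight one recovers the pasting theorem for Steiner complexes. Our extensions are a chain-level version of the extensions of categorical spectra studied by Masuda \cite{Mas}.

\subsubsection*{Notation and terminology}

As in \cite{Hei1}, a category is an $(\infty,1)$-category and an $\infty$-category is a univalent $(\infty,\infty)$-category. They form categories $\Cat$ and $\infty\Cat$. We say \emph{ordinary category} and \emph{strict $\omega$-category} for the set-based notions. We write $\infty\Grp$ for spaces, $\mP(-)$ for presheaves of spaces, $S$ for the unreduced categorical suspension, $\bD^n=S^n(*)$ and $\partial\bD^n=S^n(\emptyset)$. Modules are left modules.

\section{Recollection on higher categories}

\subsection{Strict and weak higher categories}

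The category $\infty\Cat$ is a localization of $\mP(\Theta)$, where $\Theta$ is Joyal's category. The left adjoint $\ell$ preserves finite products, and the objects of $\Theta$ are compact in $\infty\Cat$; see \cite{Rez} and \cite[\S4.5]{Hei1}. We identify a strict $\omega$-category $C$ with its nerve on $\Theta$, so that $\ell C=\colim_{\theta\to C}\theta$. If $C$ is gaunt, that is, all its invertible cells are identities, it is already local and we write $C$ for $\ell C$.

A \emph{Segal object} is a simplicial object of $\infty\Cat$ that satisfies the Segal condition and whose zeroth term is a space. Sending an $\infty$-category $Z$ to its nerve $Z_\bullet$ identifies $\infty\Cat$ with the complete Segal objects. The left adjoint is completion. Its unit is essentially surjective and induces equivalences on morphism $\infty$-categories, so completion preserves finite products \cite{Hau,BR}. For $\theta\in\Theta$ the Segal space $\Map(\theta,Z_\bullet)$ is complete; see \cite{BR} and \cite[Lemma 2.8]{JFS}.

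For a strict $\omega$-category $C$, let $C^\theta$ be the ordinary category with the same objects and with morphism sets $\Hom(\theta,\Mor_C(x,y))$.

\begin{lemma}\label{lem:Lambda}
There is a colimit preserving functor $\Lambda\colon\Fun(\Theta^\op,\Cat)\to\infty\Cat$ with the following properties.
\begin{enumerate}
\item If $X$ is a presheaf of ordinary categories that is constant on objects, $\Lambda X$ is the completion of the Segal object with these objects and with morphism $\infty$-categories $\ell(X(x,y))$.
\item For a strict $\omega$-category $C$ we have $\Lambda(C^{(-)})\simeq\ell C$, naturally in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be left adjoint to $Z\mapsto\Map(-,Z_\bullet)$. Both objects in (1) corepresent maps of presheaves on $\Delta\times\Theta$ from the nerve of $X$ to $\Map(-,Z_\bullet)$. In (2) this nerve is the restriction of $C$ along $([p],\theta)\mapsto[p](\theta,\dots,\theta)$. Restriction preserves colimits, so we may assume $C\in\Theta$, where (1) applies.
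\end{proof}

An augmented simplicial object is a \emph{resolution} if it is a colimit diagram. For ordinary categories we mean a colimit in $\Cat$, and for strict $\omega$-categories a colimit after applying $\ell$. An augmented simplicial object with an extra degeneracy is a resolution. Geometric realizations in $\infty\Cat$ commute with finite products, so Lemma \ref{lem:Lambda} gives:

\begin{corollary}\label{cor:criteria}
An augmented simplicial strict $\omega$-category $C_\bullet\to C$ is a resolution in each of the following cases.
\begin{enumerate}
\item It is constant on objects and induces resolutions on all morphism $\omega$-categories.
\item For every $\theta\in\Theta$ the diagram $C_\bullet^\theta\to C^\theta$ is a resolution.
\end{enumerate}
\end{corollary}

We use two facts about $\Cat$. The first holds because the Grothendieck construction is an oplax colimit \cite[Theorem 1.1]{GHN}. The second holds because right fibrations are exponentiable \cite{AF}.

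\begin{proposition}\label{prop:groth}
\begin{enumerate}
\item For every small category $\mB$ the Grothendieck construction $\Fun(\mB,\Cat)\to\Cat$ preserves colimits.
\item Base change along the inclusion of a sieve preserves colimits in $\Cat$.
\end{enumerate}
\end{proposition}

\subsection{Inverting cells}\label{sec:invert}

Let $V$ be a set of cells of positive dimension in an $\infty$-category $X$. The localization $X[V^{-1}]$ is the pushout of $X$ along the maps $\bD^n\to\bD^{n-1}$, one for each $n$-cell in $V$. By univalence $X\to X[V^{-1}]$ is an epimorphism, and a functor factors through it if and only if it inverts $V$; see for instance \cite[Appendix A]{Gei}.

Invertibility in functor $\infty$-categories is detected objectwise. Therefore localization commutes with finite products when the chosen sets contain the identities. Now let $C$ be a strict $\omega$-category and let $V$ contain the identities and be closed under composition. Mapping into complete Segal objects shows that inverting the cells of $V$ of dimension at least two gives the completion of the Segal object with morphism $\infty$-categories $(\ell\,\Mor_C(x,y))[V^{-1}]$.

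\subsection{Strict modules}\label{sec:modules}

For a rig $R$, let $\Cmon_R(\mC)$ be the category of finite product preserving functors to $\mC$ from the opposite of the category of finite free $R$-modules. For $R=\bN$ this is the category $\Cmon(\mC)$ of \cite{Hei1}. Put
\[
\mA=\Cmon_R(\infty\Cat),\qquad \mA^\st=\Cmon_R(\CatSp).
\]
The category $\mA$ is compactly generated and preadditive. The forgetful functor to $\infty\Cat$ is conservative, preserves sifted colimits and has a left adjoint $R[-]$. The pushout of $X\leftarrow Y\to Z$ in $\mA$ is the realization of the bar construction $X\times Y^\bullet\times Z$.

The endomorphism functor $\Omega\colon\mA\to\mA$ preserves filtered colimits. It has a fully faithful left adjoint $B$, whose image consists of the modules with one object up to equivalence. This follows by applying $\Cmon_R$ to the delooping adjunction of \cite[Corollary 4.1.24]{Hei2}. The category $\mA^\st$ is the limit of the tower of $\Omega$'s. Hence it is compactly generated, and it is the colimit of $\mA\xrightarrow{B}\mA\xrightarrow{B}\cdots$ among presentable categories. We write $B^{\infty-n}\colon\mA\to\mA^\st$ for the structure functors. They are fully faithful.

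There are equivalences
\begin{equation}\label{eq:modules}
\mA\simeq{}_{HR}\Mod(\CatSp_{\geq0}),\qquad\mA^\st\simeq{}_{HR}\Mod(\CatSp).
\end{equation}
For $R=\bN$ these are proved in \cite[\S4.6]{Hei1}. In general, $\Cmon_R(\infty\Grp)$ is the category of $R$-modules in $\Mon_{\mathbb E_\infty}(\infty\Grp)$, since both have the finite free modules as compact projective generators. Tensoring with a presentable preadditive category $\mC$ gives $\Cmon_R(\mC)\simeq{}_R\Mod(\mC)$, by \cite[Proposition B.3]{GGN} and \cite[Theorem 4.8.4.6]{HA}. Take $\mC=\CatSp$ and $\mC=\CatSp_{\geq0}\simeq\Mon_{\mathbb E_\infty}(\infty\Cat)$ \cite[Theorem 5.3.9]{Hei2}. Under \eqref{eq:modules} the free module $R[X]$ corresponds to $HR\wedge X_+$, so it is the non-reduced categorical $R$-homology of $X$.

\section{A Dold--Kan correspondence with chain complexes}

From now on $R$ is a cancellative rig and $\bar R\supset R$ is its ring of differences.

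\subsection{Stratified chain complexes}

\begin{definition}\label{def:complex}
A \emph{stratified chain complex} is a $\bZ$-graded chain complex $K$ of $\bar R$-modules with $R$-submodules $K^t_n\subset K^*_n\subset K_n$ of \emph{thin} and of \emph{positive} chains. No compatibility with the differential is required. Morphisms are chain maps that preserve thin and positive chains. The complex is \emph{connective} if $K_n=0$ for $n<0$ and $K^t_0=0$.
\end{definition}

The resulting ordinary categories $\Ch(R)$ and $\Ch_{\geq0}(R)$ are locally finitely presentable. We write $K^\flat$ for $K$ with no non-zero thin chains, and call $K$ \emph{unstratified} if $K=K^\flat$. The shift $K[1]$ has $K[1]_n=K_{n-1}$ and the same differential.

\begin{construction}[Steiner]
Let $n\in\bZ$. A $k$-cell of the strict $\omega$-category $\mu_nK$ is a table of positive chains $x_i^\pm\in K_i^*$, for $n\leq i\leq n+k$, with
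\[
x^-_{n+k}=x^+_{n+k},\qquad \partial x^\pm_{i+1}=x_i^+-x_i^-.
\]
Sources and targets are obtained by truncating the table, and identities by appending $0$. The composite of $x$ and $y$ along a common boundary $z$ is $x+y-z$. A $k$-cell is \emph{thin} if its top entry $x^\pm_{n+k}$ is thin. Entrywise operations make $\mu_nK$ an $R$-module. The \emph{degree} $\delta x=\partial x_n^\pm$ is a linear map to the discrete module $K_{n-1}$. We put $\mu=\mu_0$.
\end{construction}

\begin{notation}
Let $A$ be an $\bar R$-module and $P\subset A$ an $R$-submodule. Let $H$ be an $R$-module in sets, or in strict $\omega$-categories, with a linear degree map $\delta\colon H\to A$. We write $T(H;P)$ for the ordinary category, or strict $\omega$-category, with set of objects $P$, with
\[
\Mor(y,z)=\delta^{-1}(z-y),
\]
and with addition as composition. Thus $\mu_nK=T(\mu_{n+1}K;K_n^*)$.

The $p$-simplices of $T(H;P)$ are the $(y,h_1,\dots,h_p)\in P\times H^p$ such that all sums $y+\delta h_1+\dots+\delta h_i$ lie in $P$. The same formula, followed by completion, defines a functor
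\[
T(-;P)\colon\mA_{/A}\to\mA_{P/}.
\]
It preserves sifted colimits, since the terms of the Segal object do. It commutes with $\ell$ by Lemma \ref{lem:Lambda}.
\end{notation}

\begin{definition}
For connective $K$, let $\Gamma K\in\mA$ be the localization of $\ell\mu K$ at the thin cells of positive dimension.
\end{definition}

The module structure comes from the compatibility of localization with products (\S\ref{sec:invert}). For the same reason $\Gamma K^\flat\to\Gamma K$ is an epimorphism in $\mA$, and a morphism of $\mA$ factors through it if and only if it inverts the thin cells. The functor $\Gamma$ preserves finite direct sums and filtered colimits, and hence all direct sums.

The strict $\omega$-category $\mu(K[1])$ has one object, with endomorphisms $\mu K$, and its only thin $1$-cell is the identity. So \S\ref{sec:invert} gives $\Omega\Gamma(K[1])\simeq\Gamma K$, and therefore a natural equivalence
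\begin{equation}\label{eq:shift}
\Gamma(K[1])\simeq B\Gamma K.
\end{equation}

\begin{construction}
The category of bounded below complexes is the sequential colimit of $\Ch_{\geq0}(R)$ along the shift. By \eqref{eq:shift} it carries a functor $\Gamma^\st$ to $\mA^\st$ with $\Gamma^\st(K[-n])=B^{\infty-n}\Gamma K$ for connective $K$.

For arbitrary $K$, let $\tau_{\geq-n}K\subset K$ agree with $K$ above degree $-n$ and vanish below it. In degree $-n$ it consists of the cycles, with the induced positive chains and no non-zero thin chains. We extend $\Gamma^\st$ to $\Ch(R)$ by
\[
\Gamma^\st K=\colim_n\Gamma^\st(\tau_{\geq-n}K).
\]
This functor preserves filtered colimits and direct sums. A \emph{weak equivalence} is a morphism inverted by $\Gamma^\st$, or equivalently by $\Gamma$ if the complexes are connective. We write $W$ for the class of weak equivalences.
\end{construction}

\subsection{Excision}

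\begin{definition}
Let $U,L$ be stratified chain complexes and $\phi\colon U\to L$ a linear map of degree $-1$ with $\partial\phi+\phi\partial=0$ and $\phi(U^*)\subset L^*$. Let $U\oplus_\phi L$ be the direct sum of the stratified graded modules, with differential
\[
\partial(u,l)=(\partial u,\phi u+\partial l).
\]
An \emph{extension} is a morphism isomorphic to an inclusion $L\to U\oplus_\phi L$.
\end{definition}

Extensions are closed under composition and direct sums, and every $0\to K$ is an extension. The cobase change of $L\to E=U\oplus_\phi L$ along $f\colon L\to M$ is the extension $M\to E'=U\oplus_{f\phi}M$.

\begin{theorem}\label{thm:excision}
The functors $\Gamma$ and $\Gamma^\st$ send pushouts along extensions to pushouts.
\end{theorem}

We keep the notation above. For $e\in\mu_nE$ write $\delta e=(\delta_Ue,\delta_Le)\in U_{n-1}\oplus L_{n-1}$. Let
\[
\mathrm{Bar}^n_p\subset\mu_nE\times(\mu_nL)^p\times\mu_nM
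\]
be the union of the components on which the cells $(e,l_1,\dots,l_p,m)$ satisfy
\begin{equation}\label{eq:partial}
\delta_Le+\delta l_1+\dots+\delta l_i\in L^*_{n-1}\qquad(0\leq i\leq p).
\end{equation}
The faces and degeneracies of the bar construction delete or repeat one of these partial sums. So we obtain an augmented simplicial strict $\omega$-category $\mathrm{Bar}^n_\bullet\to\mu_nE'$. Condition \eqref{eq:partial} is what allows an induction on $n$.

\begin{proposition}\label{prop:bar}
If $U$ is bounded above, $\mathrm{Bar}^n_\bullet\to\mu_nE'$ is a resolution for every $n$.
\end{proposition}

\begin{proof}
We use descending induction on $n$, for all $f$ at once. If $U$ vanishes in degrees $\geq n$, then $\mu_nE=\mu_nL$ and $\mu_nE'=\mu_nM$. Inserting $0$ as a new first entry is then an extra degeneracy.

Assume the claim for $n+1$. Condition \eqref{eq:partial} does not involve $m$, so $\mathrm{Bar}^{n+1}_q=Z_q\times\mu_{n+1}M$ for a module $Z_q$ that does not depend on $f$. For $z=(e,l_1,\dots,l_q)\in Z_q$ put $\delta_Uz=\delta_Ue$, and let $\psi z\in L_n^*$ be the last partial sum. The chain $(\delta_Uz,\psi z)\in E_n$ is a boundary, so
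\begin{equation}\label{eq:cycle}
\phi\delta_Uz+\partial\psi z=0.
\end{equation}
Using the degrees pulled back from $\mu_{n+1}E$ and $\mu_{n+1}E'$, define
\[
Y_q=T(Z_q\times\mu_{n+1}L;E_n^*),\qquad Y'_q=T(Z_q\times\mu_{n+1}M;E_n'^*).
\]
By the inductive hypothesis for $\id_L$ and for $f$, and by Corollary \ref{cor:criteria}(1), the maps $Y_\bullet\to\mu_nE$ and $Y'_\bullet\to\mu_nE'$ are resolutions.

There are maps $\mu_nL\to Y_q\to Y_q'\leftarrow\mu_nM$, natural in $q$. Let
\[
X_{p,q}\subset Y_q\times(\mu_nL)^p\times\mu_nM
\]
be defined by \eqref{eq:partial}. This is a bisimplicial object, augmented to $\mathrm{Bar}^n_p$ in one direction and to $Y'_q$ in the other. The map $X_{p,\bullet}\to\mathrm{Bar}^n_p$ is a resolution, because it arises from $Y_\bullet\to\mu_nE$ by taking a product and restricting to components. So it suffices to show that $X_{\bullet,q}\to Y'_q$ is a resolution for each $q$. We use Corollary \ref{cor:criteria}(2).

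Fix $\theta$ and let $\mB=T(\Hom(\theta,Z_q);U_n^*)$, formed with the degree $\delta_U$. For $b\in U_n^*$ let
\[
F_p(b)\subset((\mu_nL)^\theta)^{p+1}\times(\mu_nM)^\theta
\]
be the full subcategory of objects $(y_0,\dots,y_p,m)$ such that $\phi b+\partial y_0+\dots+\partial y_i$ is positive for all $i$. Put $F_{-1}(b)=(\mu_nM)^\theta$. A morphism $z\colon b\to b'$ acts on $F_p$ by adding $\psi z$ to $y_0$, and on $F_{-1}$ by adding $f\psi z$. By \eqref{eq:cycle} this leaves the partial sums unchanged. So $F_\bullet\to F_{-1}$ is an augmented simplicial functor on $\mB$.

A morphism $(b,y)\to(b',y')$ of $Y_q^\theta$ is a morphism $z\colon b\to b'$ of $\mB$ together with a morphism $y+\psi z\to y'$ of $(\mu_nL)^\theta$, and similarly for $Y'_q$. Hence the Grothendieck construction of $F_\bullet\to F_{-1}$ is $X_{\bullet,q}^\theta\to(Y'_q)^\theta$. Since $\phi b$ is positive, inserting $0$ before $y_0$ is an extra degeneracy of $F_\bullet(b)\to F_{-1}(b)$ for each $b$. Proposition \ref{prop:groth}(1) finishes the proof.
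\end{proof}

\begin{lemma}\label{lem:thin}
Every thin $k$-cell of $\mu_nE'$ is an iterated composite of images of thin $k$-cells of $\mathrm{Bar}^n_0$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $n$. A thin object $(b,y)$ is the image of $((b,0),y)$. This pair satisfies \eqref{eq:partial} because $\phi b$ is positive.

For $k\geq1$, a thin $k$-cell from the object $(b,y)$ to the object $(b',y')$ is a thin $(k-1)$-cell of $\mu_{n+1}E'$. By induction it is a composite of images of thin cells of $\mathrm{Bar}_0^{n+1}$, and all factors have the same degree. So we may assume that it is the image of one pair $(e,m)$, with $\delta_Le$ positive. Then $e$ is a thin $k$-cell $(b,0)\to(b',\delta_Le)$ of $\mu_nE$, and $m$ is a thin $k$-cell $y+f\delta_Le\to y'$ of $\mu_nM$. Our cell is the composite of the images of $(e,\id_y)$ and $(\id_{(b',0)},m)$. Both lie in $\mathrm{Bar}_0^n$.
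\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excision}]
Let the complexes be connective. As $U$ is the union of its skeleta, we may assume that it is bounded above. Since $L_{-1}=0$, the object $\mathrm{Bar}^0_\bullet$ is the full bar construction. By Proposition \ref{prop:bar} it realizes to $\ell\mu E'$. By Lemma \ref{lem:thin}, a functor on $\ell\mu E'$ inverts the thin cells if and only if its restrictions to the terms $\mathrm{Bar}^0_p$ do. Hence $\Gamma E\times(\Gamma L)^\bullet\times\Gamma M$ realizes to $\Gamma E'$.

A general square is the filtered colimit of the squares formed from $\tau_{\geq-n}U$, $\tau_{\geq-n-1}L$ and $\tau_{\geq-n-1}M$. These are shifts of connective squares.
\end{proof}

\subsection{Loop-free complexes}

We recall some notions from \cite{St1}. A \emph{based complex} is a non-negatively graded complex $K$ of free abelian groups with a graded basis. We write $R\ot K$ for the unstratified complex $\bar R\ot K$ whose positive chains are the $R$-linear combinations of basis elements.

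The \emph{atom} of a basis element $b$ of degree $n$ is the $n$-cell $\langle b\rangle$ with top entry $b$ in which $\langle b\rangle_i^+$ and $\langle b\rangle_i^-$ are the positive and negative parts of $\partial\langle b\rangle_{i+1}^\pm$. The basis is \emph{loop-free} if its elements of each degree $i$ can be totally ordered so that the support of $\langle b\rangle_i^-$ precedes the support of $\langle b\rangle_i^+$ for all $b$ of degree $>i$.

A \emph{Steiner complex} is a loop-free based complex with an augmentation $\epsilon$ such that $\epsilon\langle b\rangle_0^\pm=1$ for all $b$. The augmentation defines a \emph{weight} $\mu K\to\bN$, and $\nu K$ is the part of weight one.

\begin{theorem}\label{thm:cell}
Let $K$ be a loop-free based complex and $K'$ a subcomplex spanned by all basis elements except one element $b$, of degree $n$. Then the atom of $b$ induces a pushout square in $\mA$:
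\[
\xymatrix{R[\partial\bD^n]\ar[r]\ar[d]&R[\bD^n]\ar[d]\\ \Gamma(R\ot K')\ar[r]&\Gamma(R\ot K).}
\]
\end{theorem}

The inductive step rests on the next lemma.

\begin{lemma}\label{lem:attach}
Let $V$ be a finite set and $P=R^V\subset A=\bar R^V$. Let $v^-,v^+\in\bN^V$ have disjoint supports, and let $V^-$ be the support of $v^-$. Let $Y$ be a presheaf of sets on $\Theta$, let $Z=R[Y]$, and let $w\colon Z\to R$ be the sum of coefficients. Give $z\in Z$ the degree $w(z)(v^+-v^-)$. Let $H$ be a presheaf of $R$-modules over $A$ such that the $V^-$-coordinates of every $\delta h$ lie in $-R$. Then the following square is a pushout in $\mA$:
\[
\xymatrix{R^2\ar[r]\ar[d]_{(v^-,v^+)}&R[S\ell Y]\ar[d]\\ T(\ell H;P)\ar[r]&T(\ell Z\oplus\ell H;P).}
\]
\end{lemma}

\begin{proof}
Let $Q=T(Z;R^2)$, formed with the degree $(-w,w)$. A $k$-simplex of $Q$ is determined by $z_1,\dots,z_k$, the final value of the first coordinate and the initial value of the second. These data are arbitrary. So $Q_k=R[*\amalg Y^{\amalg k}\amalg *]$ is free on the $k$-th term of the Segal object $SY$, and $\Lambda Q\simeq R[S\ell Y]$ by adjunction.

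By Lemma \ref{lem:Lambda} it suffices to show that the bar construction of the square is a resolution at each $\theta\in\Theta$. We fix $\theta$ and omit it from the notation. The bar construction is the diagonal of
\[
X_{p,q}=Q\times R^p\times R^q\times T(H;P),
\]
where $p$ belongs to the first factor of $R^2$ and $q$ to the second. In the direction of $p$ it is augmented to
\[
X_q=T(Z\times H;R\times R^q\times P),
\]
where $(z,h)$ has degree $(w(z),0,\delta h-w(z)v^-)$.

The first factor of $R^2$ acts freely on $Q_k$, with basis the simplices whose first coordinate ends at $0$. So on $k$-simplices the realization in $p$ is the set $Z^k\times R\times R^q\times T(H;P)_k$. It maps to the $k$-simplices of $X_q$ by replacing the objects $y_0,\dots,y_k$ of a simplex of $T(H;P)$ with
\[
y_i'=y_i+\sum_{j>i}w(z_j)v^-.
\]
This map is bijective. Indeed, given a simplex of $X_q$, the $y_i$ determined by this formula agree with $y'_i$ outside $V^-$. They also equal $y'_k-\sum_{j>i}\delta h_j$, whose $V^-$-coordinates lie in $R$. So they lie in $P$. Thus $X_{\bullet,q}\to X_q$ is a resolution.

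It remains to treat $X_\bullet\to T(Z\times H;P)$. Let $\tilde P\supset P$ be obtained by allowing arbitrary $V^-$-coordinates, and define $\tilde X_\bullet\to T(Z\times H;\tilde P)$ in the same way. This diagram is the Grothendieck construction, over the one-object category $BZ$, of the bar construction
\[
R\times R^\bullet\times T(H;\tilde P)\to T(H;\tilde P).
\]
Here $z$ translates the source by $(w(z),0,-w(z)v^-)$ and the target by $w(z)(v^+-v^-)$. The bar construction has an extra degeneracy, so $\tilde X_\bullet$ is a resolution by Proposition \ref{prop:groth}(1).

Every morphism changes the $V^-$-coordinates by elements of $-R$. Hence $T(Z\times H;P)$ is a sieve in $T(Z\times H;\tilde P)$. Its preimage in $\tilde X_\bullet$ is $X_\bullet$, because $v^+$ vanishes on $V^-$. Now apply Proposition \ref{prop:groth}(2).
\end{proof}

Suppose that $V$ is totally ordered. We call $v\in\bZ^V$ \emph{forward} if the support of its negative part $v^-$ precedes the support of its positive part $v^+$. Let $\mK\subset\mA_{/A}$ be the full subcategory generated under colimits by the modules $R[\theta]$, for $\theta\in\Theta$ placed in a forward degree.

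\begin{lemma}\label{lem:forward}
The functor $T(-;P)\colon\mK\to\mA_{P/}$ preserves colimits.
\end{lemma}

\begin{proof}
Consider generators $R[\theta_1],\dots,R[\theta_r]$ of degrees $v_1,\dots,v_r$. Number them so that the maximum of the support of $v_i^-$ is non-decreasing in $i$, where $\max\emptyset=-\infty$. For $j>i$ the vector $v_j^+$ then vanishes on the support of $v_i^-$. So Lemma \ref{lem:attach} applies to $Z=R[\theta_i]$, both with $H=\bigoplus_{j>i}R[\theta_j]$ and with $H=0$. It follows that $T(-;P)$ preserves finite coproducts of generators.

Let $\mK'$ be the closure of these finite coproducts under sifted colimits. The functor $T(-;P)$ preserves sifted colimits, and binary coproducts preserve them in each variable. So $\mK'$ is closed under finite coproducts, and $T(-;P)$ preserves these. Hence $\mK'=\mK$ and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
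By passing to filtered colimits we may assume that the basis is finite. We use induction on the top degree of $K$. If $n=0$, then $K=K'\oplus\bZ b$ and the claim is clear.

Let $n\geq1$, and let $V$ be the basis of $K_0$, ordered as in the definition of loop-freeness. Deleting $K_0$ and shifting down gives a loop-free complex of smaller top degree, whose atoms are truncations of those of $K$. Put $H=\ell\mu_1(R\ot K)$ and $H'=\ell\mu_1(R\ot K')$. By induction $H'$ is built from finitely many cells, and
\[
H\simeq H'\amalg_{R[\partial\bD^{n-1}]}R[\bD^{n-1}].
\]
The cell of a basis element $c$ has degree $\langle c\rangle_0^+-\langle c\rangle_0^-$, which is forward. So this pushout lies in $\mK$, and $T(-;P)$ preserves it by Lemma \ref{lem:forward}. Lemma \ref{lem:attach} with zero in place of $H$ gives $T(R[Y];P)\simeq P\amalg_{R^2}R[SY]$, compatibly for $Y=\partial\bD^{n-1}$ and $Y=\bD^{n-1}$. Therefore
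\[
T(H;P)\simeq T(H';P)\amalg_{R[\partial\bD^n]}R[\bD^n].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:steiner}
For every Steiner complex $K$ the canonical map $R[\nu K]\to\Gamma(R\ot K)$ is an equivalence. For $R=\bN$ the target is the gaunt $\omega$-category $\mu K$. Moreover, if $K'$ is as in Theorem \ref{thm:cell}, then $\nu K\simeq\nu K'\amalg_{\partial\bD^n}\bD^n$ in $\infty\Cat$.
\end{corollary}

\begin{proof}
For $R=\bN$ no non-zero positive chain has a positive negative, so $\mu K$ and $\nu K$ are gaunt. For the other claims we may assume that the basis is finite and use induction on its size. Let $X=\nu K'\amalg_{\partial\bD^n}\bD^n$. By Theorem \ref{thm:cell} we have $R[X]\simeq\Gamma(R\ot K)$ for every $R$.

The part of weight one of $\bN[X]$ is $X$. Indeed this holds for finite sets, hence for spaces by sifted colimits, and hence for $\infty$-categories by applying $\ell$. Taking $R=\bN$ therefore gives $X\simeq\nu K$.
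\end{proof}

\begin{corollary}\label{cor:atoms}
Let $R=\bN$, let $K$ be loop-free, and let $K^t$ be spanned by basis elements of positive degree.
\begin{enumerate}
\item If $K$ is the sum of two subcomplexes spanned by basis elements, then $\Gamma K^\flat$ is the pushout of their images under $\Gamma(-)^\flat$ over that of their intersection.
\item The module $\Gamma K$ is obtained from $\Gamma K^\flat$ by inverting, in $\mA$, the atoms of the thin basis elements.
\end{enumerate}
If $K$ is a Steiner complex, the same statements hold for $\nu K$ in $\infty\Cat$.
\end{corollary}

\begin{proof}
For (1), attach the missing basis elements one at a time.

For (2), we show by induction on $n$ that every $n$-cell is obtained from atoms of dimension at most $n$ by sums, identities and composites. We may replace $K$ by its $n$-skeleton. By induction the cells so obtained form a sub-$\omega$-category and submodule of $\mu K$. Its inclusion is a monomorphism in $\mA$. By Theorem \ref{thm:cell} the identity of $\mu K$ factors through it, which proves the claim.

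The top entry is additive under sums and composites. So all $n$-dimensional atoms that occur in a thin $n$-cell are thin, and (2) follows. In a Steiner complex all atoms have weight one, so no sums are needed to build the cells of $\nu K$.
\end{proof}

\subsection{Homotopy invariance}

Every $\theta\in\Theta$ is of the form $\nu(C\theta)$ for a strong Steiner complex $C\theta$. Morphisms $R\ot C\theta\to K$ correspond to strict functors $\theta\to\mu K$. Strong Steiner complexes are closed under tensor products \cite{St1,St2}. Let $I=C\bD^1$, with basis $0,1,e$ and $\partial e=1-0$. Let $J\theta=\nu(I\ot C\theta)$, and call a cell of $J\theta$ thin if its top entry lies in $e\ot C\theta$.

\begin{lemma}\label{lem:cylinder}
The projection $J\theta\to\theta$ is a localization at the thin cells.
\end{lemma}

\begin{proof}
The objects of $\Theta$ are built from $\bD^0$ by wedges and suspensions, and the claim is clear for $\bD^0$. By Corollary \ref{cor:atoms} we have $J(\theta\vee\theta')\simeq J\theta\amalg_{J\bD^0}J\theta'$, and it suffices to invert thin atoms. So the claim passes to wedges.

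For suspensions we use a form of the cylinder formula of \cite{Lou}. The complex $CS\theta$ has basis $v_0,v_1$ and the shifts $sx$ of the basis elements $x$ of $C\theta$. The $\omega$-category $JS\theta$ has the four objects $i\ot v_j$. The assignment
\[
0\ot x\mapsto0\ot sx+\epsilon(x)\,e\ot v_1,\qquad
1\ot x\mapsto1\ot sx+\epsilon(x)\,e\ot v_0,\qquad
e\ot x\mapsto e\ot sx
\]
commutes with differentials. It is bijective in positive degrees, and it identifies the objects of $J\theta$ with the positive $1$-chains of boundary $1\ot v_1-0\ot v_0$. So it gives an isomorphism $J\theta\cong\Mor(0\ot v_0,1\ot v_1)$ that matches the thin cells.

All cells are composites of atoms. Hence the functor $JS\theta\to\bD^1\times S\theta$ is an isomorphism on all other morphism $\omega$-categories, and these contain no thin cells of positive dimension besides identities. By induction and \S\ref{sec:invert}, this functor is the localization at the thin cells of dimension at least two. Inverting the two remaining thin cells $e\ot v_0$ and $e\ot v_1$ gives $S\theta$.
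\end{proof}

A \emph{thin homotopy} between morphisms $f,g\colon K\to L$ is a chain homotopy $h$ with $\partial h+h\partial=g-f$ and $h(K^*)\subset L^t$.

\begin{proposition}\label{prop:homotopy}
If two morphisms of connective complexes are related by a thin homotopy, then $\Gamma$ sends them to equivalent functors of $\infty$-categories.
\end{proposition}

\begin{proof}
The triple $(f,g,h)$ is a chain map $I\ot K\to L$. So every $\theta\to\mu K$ yields a functor $J\theta\to\mu L$ that preserves thin cells, naturally in $\theta$. By Lemma \ref{lem:cylinder} its two restrictions $\theta\to\Gamma L$ are naturally equivalent. Taking the colimit shows that $\Gamma f$ and $\Gamma g$ agree on $\ell\mu K$. Finally, $\ell\mu K\to\Gamma K$ is an epimorphism.
\end{proof}

\begin{corollary}\label{cor:factor}
Every morphism $f\colon K\to L$ factors as an extension $K\to\Cyl(f)$ followed by a weak equivalence.
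\end{corollary}

\begin{proof}
Let $\Cyl(f)=L\oplus eK\oplus K$, where $eK$ is a shifted copy of $K$ and
\[
\partial(ex)=x-fx-e\partial x.
\]
All chains in $eK^*$ are declared positive and thin. The inclusion of $K$ is an extension, with $\phi(l,ex)=x$. The retraction $r(l,ex,y)=l+fy$ has the inclusion $s$ of $L$ as a section, and $h(l,ex,y)=ey$ is a thin homotopy from $sr$ to the identity. In the connective case Proposition \ref{prop:homotopy} shows that $r$ is a weak equivalence. The general case follows by truncating $f$ and shifting.
\end{proof}

Write $C^n=R\ot C\bD^n$, and let $C^n_t$ be this complex with all positive $n$-chains thin, for $n\geq1$. Let $x_n$ and $x_{n-1}^\pm$ be the basis elements in the two top degrees. The collapse $C^n_t\to C^{n-1}$ has the inclusion of the source as a section, and $x_{n-1}^+\mapsto x_n$ defines a thin homotopy from their composite to the identity. Together with Corollary \ref{cor:steiner} this shows:
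\begin{equation}\label{eq:disk}
\Gamma C^n\to\Gamma C^n_t\quad\text{is the map}\quad R[\bD^n]\to R[\bD^{n-1}].
\end{equation}

\subsection{The connective correspondence}

A basis is \emph{strongly loop-free} if it has a partial order in which $a<b$ whenever $a$ has a negative coefficient in $\partial b$, and $b<a$ whenever $a$ has a positive coefficient in $\partial b$. Such a basis is loop-free \cite[Proposition 3.7]{St1}.

Recall the full subcategory $\mL\subset\Ch_{\geq0}(\bN)$ of complexes with a strongly loop-free basis whose thin chains are spanned by basis elements. It is closed under direct sums. It is closed under pushouts along extensions: order the basis of $U$ before that of $M$. It is closed under mapping cylinders: order $L<eK<K$, and reverse the order on $eK$.

\begin{lemma}\label{lem:cocomplete}
Let $\mE$ be $\Ch_{\geq0}(R)$, $\mL$ or $\Ch(R)$. Then $\mE[W^{-1}]$ has small colimits. The functor $\bar\Gamma$ on it, induced by $\Gamma$ in the first two cases and by $\Gamma^\st$ in the third, is conservative and preserves colimits. In particular it reflects colimits.
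\end{lemma}

\begin{proof}
We use the following result, the dual of \cite[\S\S7.2, 7.5 and 7.7]{Cis}. Suppose that $\mE$ has small coproducts, weak equivalences satisfying two-out-of-three, and a subcategory of cofibrations containing the isomorphisms, such that:
\begin{itemize}
\item all objects are cofibrant and pushouts along cofibrations exist;
\item cofibrations and trivial cofibrations are stable under cobase change and coproducts;
\item every morphism is a cofibration followed by a weak equivalence.
\end{itemize}
Then $\mE[W^{-1}]$ has small colimits, and all its morphisms are fractions $s^{-1}f$ with $s\in W$. Moreover, if a functor to a cocomplete category inverts $W$ and preserves coproducts and pushouts along cofibrations, the induced functor preserves colimits.

Take the extensions as cofibrations. The hypotheses hold by Theorem \ref{thm:excision} and Corollary \ref{cor:factor}. Conservativity follows from the description by fractions and the definition of $W$.
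\end{proof}

\begin{theorem}\label{thm:connective}
The functor $\bar\Gamma\colon\Ch_{\geq0}(R)[W^{-1}]\to\mA$ is an equivalence. For $R=\bN$ the functor $\mL[W^{-1}]\to\mA$ is an equivalence too.
\end{theorem}

\begin{proof}
Let $\mE$ be either category and $\gamma\colon\mE\to\mE[W^{-1}]$ the localization functor. Let $\mathcal T$ be the ordinary category of finite direct sums of the presheaves of modules $R[\theta]$ on $\Theta$. These are compact projective generators, so $\Cmon_R(\mP(\Theta))$ is freely generated by $\mathcal T$ under sifted colimits. Since $\ell$ preserves finite products, it induces a localization $\ell\colon\Cmon_R(\mP(\Theta))\to\mA$.

The formula $\Hom(CX,K)=\Hom(X,\mu K)$ defines a functor $C\colon\mathcal T\to\mE$ that preserves finite sums and sends $R[\theta]$ to $R\ot C\theta$. By \cite[Proposition 5.5.8.15]{HTT} the left Kan extension
\[
G\colon\Cmon_R(\mP(\Theta))\to\mE[W^{-1}]
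\]
of $\gamma C$ preserves colimits. By Corollary \ref{cor:steiner} the unit $X\to\mu CX$ induces an equivalence $\ell X\simeq\Gamma CX$ for $X\in\mathcal T$. Hence $\bar\Gamma G\simeq\ell$. As $\bar\Gamma$ is conservative, $G$ inverts the $\ell$-equivalences. So $G\simeq\bar G\ell$ for a colimit preserving functor $\bar G$ on $\mA$, and $\bar\Gamma\bar G\simeq\id$.

It remains to construct a natural equivalence $\bar G\Gamma\simeq\gamma$. For unstratified $K$ there is a natural map
\[
\bar G\Gamma K=G(\mu K)=\colim_{X\to\mu K}\gamma CX\longrightarrow\gamma K.
\]
Its image under $\bar\Gamma$ is the equivalence $\colim_{X\to\mu K}\ell X\to\ell\mu K$. So it is an equivalence.

For general $K$ consider the natural square
\[
\xymatrix{\bigoplus C^n\ar[r]\ar[d]&\bigoplus C^n_t\ar[d]\\K^\flat\ar[r]&K,}
\]
where the sums range over all thin $n$-cells of $\mu K$ with $n\geq1$. By \eqref{eq:disk} and the universal property of $\Gamma K$, the functor $\Gamma$ sends it to a pushout. By Lemma \ref{lem:cocomplete} so does $\gamma$. Replacing $C^n_t$ with the weakly equivalent $C^{n-1}$, we see that $\gamma K$ is naturally the pushout of the image of the span
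\[
\textstyle K^\flat\leftarrow\bigoplus C^n\to\bigoplus C^{n-1}
\]
of unstratified complexes. Since $\bar G\bar\Gamma$ preserves pushouts, the natural equivalence extends to all $K$.
\end{proof}

\subsection{Model structures and unbounded complexes}

\begin{theorem}\label{thm:model}
Each of $\Ch_{\geq0}(R)$ and $\Ch(R)$ has a left proper combinatorial model structure with weak equivalences $W$. The generating cofibrations are the maps $X\to\Cyl(f)$, for morphisms $f\colon X\to X'$ between finitely presentable objects.
\end{theorem}

\begin{proof}
We write $\Gamma$ for the relevant functor and apply Smith's theorem in the form of \cite[Proposition A.2.6.13]{HTT}. It requires three conditions:
\begin{enumerate}
\item $W$ satisfies two-out-of-three, is closed under filtered colimits, and is generated under them by a set;
\item $W$ is stable under pushout along cobase changes of generating cofibrations;
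\item every map with the right lifting property against the generating cofibrations lies in $W$.
\end{enumerate}
Condition (1) holds because $\Gamma$ is a functor between presentable categories that preserves filtered colimits. Condition (2) follows from Theorem \ref{thm:excision}.

Let $p$ have the lifting property in (3). It is a filtered colimit of morphisms $f$ between finitely presentable objects. By the lifting property and Corollary \ref{cor:factor}, each square $\Gamma f\to\Gamma p$ of this colimit has a diagonal filler. Every square from a morphism between compact objects to $\Gamma p$ factors through one of these, so it has a filler as well. Apply this to the maps $\partial\Delta^k\ot Z\to\Delta^k\ot Z$, where $Z$ is compact and $\ot$ is the tensor with spaces. We find that $\Map(Z,\Gamma p)$ is an equivalence. Since the target of $\Gamma$ is compactly generated, $p\in W$.
\end{proof}

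\begin{theorem}\label{thm:unbounded}
The functor $\bar\Gamma\colon\Ch(R)[W^{-1}]\to\mA^\st$ is an equivalence.
\end{theorem}

\begin{proof}
The source is presentable by Theorem \ref{thm:model}. By Theorem \ref{thm:connective} and \eqref{eq:shift}, the functors $K\mapsto\gamma(K[-n])$ on $\Ch_{\geq0}(R)$ descend to a cocone of functors $G_n\colon\mA\to\Ch(R)[W^{-1}]$ under $\mA\xrightarrow{B}\mA\xrightarrow{B}\cdots$. Its composite with $\bar\Gamma$ is the cocone of the functors $B^{\infty-n}$. Since $\bar\Gamma$ reflects colimits, each $G_n$ preserves colimits.

We obtain a colimit preserving functor $G$ on $\mA^\st$ such that $\bar\Gamma G\simeq\id$, and $G\Gamma^\st\simeq\gamma$ on bounded below complexes. For arbitrary $K$ we get natural equivalences
\[
G\Gamma^\st K\simeq\colim_nG\Gamma^\st(\tau_{\geq-n}K)\simeq\colim_n\gamma(\tau_{\geq-n}K)\simeq\gamma K.
\]
The last one holds because $\bar\Gamma$ reflects colimits.
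\end{proof}

Together with \eqref{eq:modules}, this proves Theorem \ref{main}. For a rig that is not cancellative, $\Ch(R)$ and $\Gamma$ can still be defined, with $\bar R$ the ring completion.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item If $R$ is not cancellative, neither $\Gamma$ nor $\Gamma^\st$ is essentially surjective.
\item For $R=\bN$, the restriction of $\Gamma$ to unstratified complexes is not essentially surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both functors take values in modules on which $R$ acts through its image in $\bar R$. The free module $R$ is not of this form.

(2) Adding a fixed object is a fully faithful endofunctor of $\ell\mu K$. So the monoid of equivalence classes of objects of $\Gamma K^\flat$ is cancellative. This excludes the monoid $\{0,1\}$ with $1+1=1$.
\end{proof}

\subsection{Multiplicativity}

Let $R=\bN$. The Gray tensor product induces a presentably monoidal structure $\ot$ on $\mA$ for which $\bN[-]$ is monoidal \cite[\S4.4]{Hei1}. The category $\mL$ is monoidal under the tensor product of based complexes, where $b\ot c$ is thin if $b$ or $c$ is. By \cite[Example 3.10]{St1} the tensor product is again strongly loop-free, and its atoms are
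\begin{equation}\label{eq:atoms}
\langle b\ot c\rangle_k^\pm=\sum_i\langle b\rangle_i^\pm\ot\langle c\rangle_{k-i}^{\pm(-1)^i}.
\end{equation}
This formula needs no augmentation: the right-hand side is a table whose two entries have disjoint supports in each degree below the top, and this characterizes the atom.

Let $\St$ be the monoidal category of finite strong Steiner complexes. The functor $\nu\colon\St\to\infty\Cat$ is fully faithful \cite{St1} and monoidal for the Gray tensor product \cite{Cam2}.

\begin{theorem}\label{thm:monoidal}
The functor $\Gamma\colon\mL\to\mA$ is monoidal and induces a monoidal equivalence $\mL[W^{-1}]\simeq\mA$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:connective} and the universal property of monoidal localizations \cite[Proposition 4.1.7.4]{HA}, it suffices to prove the first claim.

\emph{The lax monoidal structure.} The functor $\nu$ induces a colimit preserving monoidal functor $\Cmon(\mP(\St))\to\mA$, where the source carries Day convolution. It agrees with restriction to $\Theta$ followed by $\ell$, since both preserve colimits and agree on the free modules on representables. So it sends $\Hom(-,K)$ to $\Gamma K^\flat$. As $K\mapsto\Hom(-,K)$ is lax monoidal, so is $K\mapsto\Gamma K^\flat$. By Corollary \ref{cor:steiner} its unit is an equivalence, and so are its structure maps on objects of $\St$.

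\emph{Unstratified complexes.} We show that $\Gamma K\ot\Gamma L\to\Gamma(K\ot L)$ is an equivalence for unstratified $K,L\in\mL$. We may assume that the bases are finite and non-empty, and use induction on their total size. Let $b$ and $c$ be basis elements of top degrees $m$ and $n$, and let $K'$ and $L'$ be the subcomplexes that omit them. By induction and Corollary \ref{cor:atoms}(1),
\[
(\Gamma K'\ot\Gamma L)\amalg_{\Gamma K'\ot\Gamma L'}(\Gamma K\ot\Gamma L')\simeq\Gamma(K'\ot L+K\ot L').
\]
Both $\Gamma K\ot\Gamma L$ and $\Gamma(K\ot L)$ arise from this object by cobase change of
\[
\Gamma(\partial C^m\ot C^n+C^m\ot\partial C^n)\to\Gamma(C^m\ot C^n),
\]
where $\partial C^m\subset C^m$ omits the top basis element. For $\Gamma K\ot\Gamma L$ this follows from Theorem \ref{thm:cell} for $K$ and $L$, because $\ot$ preserves colimits in each variable. For $\Gamma(K\ot L)$ it follows from Theorem \ref{thm:cell} for $C^m\ot C^n$ and for $K\ot L$, because by \eqref{eq:atoms} the top atom of the former maps to $\langle b\ot c\rangle$. The two descriptions are compatible by naturality.

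\emph{Thin chains.} The maps $q_K\colon\Gamma K^\flat\to\Gamma K$ are natural epimorphisms. Epimorphisms are closed under $\ot$, and the source functor on the category of epimorphisms is monoidal and faithful. So the monoidal structure descends to $\Gamma$ once we know that $q_K\ot q_L$ and $q_{K\ot L}$ are the same quotient of $\Gamma(K^\flat\ot L^\flat)$.

Tensoring the thin homotopy used for \eqref{eq:disk} with the identity shows that $C^m_t\ot L\to C^{m-1}\ot L$ is a weak equivalence. The same holds for $K\ot C^n_t\to K\ot C^{n-1}$. To see this, use the duality that multiplies $\partial_i$ by $(-1)^i$. It reverses the order of tensor factors and corresponds under $\Gamma$ to $(-)^\op$.

By Corollary \ref{cor:atoms}(2) and the previous step, $\Gamma K\ot\Gamma L^\flat$ is obtained from $\Gamma(K^\flat\ot L^\flat)$ by pushouts along the maps
\[
\Gamma(C^m\ot L^\flat)\to\Gamma(C^{m-1}\ot L^\flat)\simeq\Gamma(C^m_t\ot L^\flat),
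\]
one for each thin basis element $b$ of $K$, where $m$ is its degree. By Corollary \ref{cor:atoms}(2) and \eqref{eq:atoms}, this inverts precisely the atoms $\langle b\ot c\rangle$ with $b$ thin. So $\Gamma K\ot\Gamma L^\flat\simeq\Gamma(K\ot L^\flat)$. In the same way, $\Gamma K\ot\Gamma L$ is obtained from this by pushouts along $\Gamma(K\ot C^n)\to\Gamma(K\ot C^n_t)$, which invert the atoms $\langle b\ot c\rangle$ with $c$ thin. The result is $\Gamma(K\ot L)$.
\end{proof}

\subsection{Categorical homology of simplices, cubes and globes}

Corollary \ref{cor:steiner} applies to the normalized chains of $\Delta^n$, to the tensor powers of $I$ and to the complexes $C\theta$. So the non-reduced categorical homology of the oriented simplices, the oriented cubes and the objects of $\Theta$ is obtained by applying $\mu$ to these complexes. For globes the answer has a simple recursive form. Write $D^n$ for the part of weight $n$ of $\bN[-]$, which is the strict $n$-th symmetric power of \cite[\S4.5]{Hei1}.

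\begin{corollary}\label{cor:globes}
Let $k\geq1$. The non-reduced categorical homology of $\bD^k$ is $\coprod_{n\geq0}D^n(\bD^k)$. Here $D^n(\bD^k)$ is the gaunt $k$-category with objects $0,\dots,n$ and
\[
\Mor(i,j)=D^{j-i}(\bD^{k-1})\quad\text{for }i\leq j.
\]
There are no morphisms $i\to j$ for $i>j$, and composition is given by addition.
\end{corollary}

\begin{proof}
We have $\bN[\bD^k]=\mu C^k=T(\mu C^{k-1};\bN^2)$, where a cell of weight $w$ has degree $(-w,w)$.
\end{proof}

\begin{remark}\label{rem:globes}
In \cite[\S4.9]{Hei1} the symmetric power $D^n(\bD^k)$ is identified with the wedge $(\bD^k)^{\vee n}$. This agrees with Corollary \ref{cor:globes} for $k\leq1$, but not for $k,n\geq2$. For example, let $f,g$ be the two non-identity $1$-cells of $\bD^2$. In $D^2(\bD^2)$ there are three morphisms $0\to2$, namely $2f$, $f+g$ and $2g$. In $\bD^2\vee\bD^2$ there are four, since the two mixed composites are distinct. The conclusion of \cite{Hei1} that categorical homology distinguishes globes of different dimensions remains true. None of the results that we quote from \cite{Hei1} depends on the wedge formula.
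\end{remark}

\end{document}
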